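\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title[Non-confining Schr\"odinger equations]{Non-confining Schr\"odinger equations, quadratic pencils and non-analytic solutions of sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\mathfrak n=V_1\oplus\dots\oplus V_{m+1}$ be a stratified Lie algebra, and let $L=\sum X_i^2$, where the left-invariant fields $X_i$ form a basis of $V_1$. Solutions of $Lu=0$ are smooth [Ho], but they can fail to be analytic [BG]. Chanillo [Ch] constructs such solutions from representations induced by a covector with one component in $V_{m+1}^*$ and one in $V_{s+1}^*$, $0\le s<m$. Under his structural assumptions, and in the absence of magnetic potentials, he is led to the equation
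\begin{equation}\label{pencil}
-\Delta f+\sum_k\bigl(q_k(t)+\sigma p_k(t)\bigr)^2f=0,\qquad t\in\R^n .
\end{equation}
Here $q_k$ and $p_k$ are real homogeneous polynomials of degrees $m$ and $s$. His construction [Ch, Theorem 2.3] needs one $\sigma\in\mathbb C$ and one solution $f\not\equiv0$ with
\begin{equation}\label{growth}
|f(t)|\le C_1\exp(C_2|t|^{s+1}).
\end{equation}

The main existence theorem of [Ch] concerns the case where there is no cross term. With $\sigma^2=-\lambda$, the equation is then
\begin{equation}\label{main}
-\Delta f+(q-\lambda p)f=0,
\end{equation}
where $q,p\ge0$ are homogeneous of degrees $2m$ and $2s$. Let $j$ be the largest order of vanishing of $q$ on the unit sphere, with $j=0$ if $q$ has no zero there. Put
\[
\kappa=\frac{m+1}{s+1},\qquad \nu=1+\frac j2 .
\]
The hypothesis of [Ch, Theorem 3.2] is equivalent to $\kappa>\nu$. The conclusion is that for some $\lambda>0$ there is a positive solution which is $O(|t|^{(m+1)(n-1)})$. Chanillo also settles the case $n=2$, $s=0$. He conjectures that the hypothesis can always be dropped if the polynomial bound is weakened to \eqref{growth}.

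We drop the hypothesis and keep a polynomial bound. For all $p$ and $q$ and all $n\ge2$, there are arbitrarily large $\lambda$ for which \eqref{main} has a solution with
\[
f(0)=1,\qquad f(t)=O\bigl(|t|^{s(n-1)+n/2+\varepsilon}\bigr).
\]
This exponent is smaller than the one in [Ch] and does not involve $m$. An example shows that bounded solutions need not exist. Positivity does not survive in general, and we give a pointwise condition on $p$ and $q$ which is necessary and sufficient for a positive solution with the growth \eqref{growth}. Thus the conjecture is decided whether or not one reads it as including positivity.

We then allow the cross term. For $n=1$ and a single square, \eqref{pencil} was studied by Helffer [H], Pham The Lai and Robert [LR], Christ [C] and Hoshiro [Hos], and the analysis was completed by O. and R. Costin [CC]. In higher dimensions the closest work is on $-\Delta+(P-\sigma)^2$ with $P$ elliptic. Chanillo, Helffer and Laptev [CHL] treat $n=2,3$ with $m\ge2n$. Helffer, Robert and Wang [HRW] treat even $n$. Aboud and Robert [AR] treat $n=3$ and classes of examples for $n=5,7$. The first two papers also contain examples with non-elliptic $P$ or a second square. When $n\ge2$, all three have $s=0$ and rely on a compact resolvent.

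We make no ellipticity assumption, and $n$, $s$ and the number of squares are arbitrary. With $\nu$ computed from $q=\sum q_k^2$, we show that \eqref{pencil}, \eqref{growth} can be solved for infinitely many $\sigma$, except possibly when
\begin{equation}\label{window}
m-s\ \text{ is odd}\quad\text{and}\quad \nu<\kappa\le\nu+n .
\end{equation}
This range contains the Heisenberg equation, for which there is no solution. Inside it we prove existence only for generic cross terms. We do not treat magnetic potentials.

Section 2 collects the estimates that are used throughout. Section 3 deals with \eqref{main} and Section 4 with \eqref{pencil}. Section 5 contains the application to sums of squares, and examples which show the limits of the results.

\section{The Spectral Problem and the Uncertainty Principle}

From now on $0\le s<m$, and $q,b,p$ are real homogeneous polynomials of degrees $2m$, $m+s$, $2s$, with
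\[
q,p\ge0,\qquad q,p\not\equiv0,\qquad b^2\le pq .
\]
We allow $b\equiv0$. Set
\[
A_\sigma=-\Delta+W_\sigma,\qquad W_\sigma=q+2\sigma b+\sigma^2p .
\]
Equation \eqref{pencil} is $A_\sigma f=0$ with $q=\sum q_k^2$, $b=\sum p_kq_k$, $p=\sum p_k^2$. Note that $W_\sigma\ge0$ for real $\sigma$.

Write $\jt=(1+|t|^2)^{1/2}$. We call a measurable function $W$ \emph{admissible}, with constant $C_0\ge1$, if
\[
|W-q|\le\tfrac12q+C_0\jt^{2s}.
\]
Each $W_\sigma$, $\sigma\in\mathbb C$, is admissible, because $|W_\sigma-q|\le\frac12q+3|\sigma|^2p$. So is $q-\lambda p$.

For a polynomial $V\ge0$, $V\not\equiv0$, define
\[
M_V(t)=\sum_\alpha|\partial^\alpha V(t)|^{1/(|\alpha|+2)} .
\]
Then $V\le M_V^2$ and $\inf M_V>0$. The next lemma is a known form of the Fefferman--Phong inequality; see [F], [Sh]. We include the short proof.

\begin{lemma}\label{FP}
With constants depending only on $n$ and $\deg V$, we have $M_V(t')\approx M_V(t)$ for $|t'-t|\le1/M_V(t)$, and
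\[
\int M_V^2|u|^2\le C\int\bigl(|\nabla u|^2+V|u|^2\bigr),\qquad u\in H^1_{\rm loc}(\R^n).
\]
\end{lemma}

\begin{proof}
Fix $t$ and let $M=M_V(t)$. The polynomial $U(x)=M^{-2}V(t+x/M)$ satisfies $M_U(x)=M_V(t+x/M)/M$. It therefore lies in the compact set of non-negative polynomials of degree at most $\deg V$ with $M_U(0)=1$. On this set $M_U(x)$ is continuous and positive, which gives the first assertion.

The lowest Neumann eigenvalue of $-\Delta+U$ on the unit ball is also continuous and positive on this set. Hence, with $B_t=B(t,1/M_V(t))$,
\[
M_V(t)^2\int_{B_t}|u|^2\le C\int_{B_t}\bigl(|\nabla u|^2+V|u|^2\bigr).
\]
Multiply by $M_V(t)^n$, integrate in $t$, and use the first assertion.
\end{proof}

We use [GT, Theorems 8.17 and 8.20] in the following rescaled form.

\begin{lemma}\label{GT}
Let $B=B(t,r)$ and $B'=B(t,r/2)$. The following hold with $C=C(n,c_0)$.

\textup{(a)} If $0\le w\in H^1(B)$ and $-\Delta w\le c_0r^{-2}w$, then $\sup_{B'}w^2\le Cr^{-n}\int_Bw^2$.

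\textup{(b)} If $f>0$, $\Delta f=Wf$ and $|W|\le c_0r^{-2}$ in $B$, then $\sup_{B'}f\le C\inf_{B'}f$.
\end{lemma}

Let $W$ be admissible and $\Delta f=Wf$ in $\R^n$. Kato's inequality gives $-\Delta|f|\le C_0\jt^{2s}|f|$. Thus (a), with $r=\jt^{-s}$, yields
\begin{equation}\label{local}
|f(t)|^2\le C\jt^{ns}\int_{B(t,1)}|f|^2 .
\end{equation}
For a real Lipschitz function $\chi$ with compact support, integration by parts gives
\begin{equation}\label{ibp}
\int\bigl(|\nabla(\chi f)|^2+\re W\,|\chi f|^2\bigr)=\int|\nabla\chi|^2|f|^2 .
\end{equation}
By Lemma \ref{FP} it follows that
\begin{equation}\label{agmon}
\int\bigl(|\nabla(\chi f)|^2+M_q^2|\chi f|^2\bigr)\le C\int\bigl(|\nabla\chi|^2+C_0\jt^{2s}\chi^2\bigr)|f|^2 .
\end{equation}
Cut-offs and Fatou's lemma extend \eqref{agmon} to every locally Lipschitz $\chi$ for which the right side is finite.

At each point of the sphere some $\partial^\alpha q$ with $|\alpha|\le j$ is non-zero. By homogeneity,
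\begin{equation}\label{mu}
M_q(t)\ge c\jt^{\mu},\qquad \mu=\frac{2m-j}{j+2}=\frac{m+1}{\nu}-1 .
\end{equation}
Observe that $\kappa>\nu$ if and only if $\mu>s$. Let $H$ be the Friedrichs extension of $-\Delta+q$. It has a bounded inverse by Lemma \ref{FP}. We denote the Schatten classes by $\mathfrak S_r$.

\begin{lemma}\label{conf}
Assume $\kappa>\nu$, and put $\rho=n\kappa/(\kappa-\nu)$.

\textup{(a)} The operator $\jt^sH^{-1/2}$ belongs to $\mathfrak S_r$ for every $r>\rho$.

\textup{(b)} Let $W$ be admissible and $\Delta f=Wf$. Then $f$ satisfies \eqref{growth} if and only if $f\in D(H^{1/2})$. In that case $|f(t)|\le C\exp(-c|t|^{(m+1)/\nu})$ for some $c>0$.
\end{lemma}

\begin{proof}
(a) For $R\ge1$, cover $\{|t|\le R\}$ by $O(R^{n(\mu+1)})$ non-overlapping cubes of side $R^{-\mu}$. Suppose that $u\in D(H^{1/2})$ has mean zero on each cube. Using Poincar\'e's inequality on the cubes, and Lemma \ref{FP} with \eqref{mu} outside them, we get
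\[
\|\jt^su\|\le CR^{s-\mu}\|H^{1/2}u\| .
\]
Since $n(\mu+1)/(\mu-s)=\rho$, the min-max principle shows that the $k$-th singular value is $O(k^{-1/\rho})$.

(b) A solution in $L^2$ satisfies \eqref{growth}, by \eqref{local}. Conversely, assume \eqref{growth}. Following Agmon [Ag], take in \eqref{agmon}
\[
\chi_k=\exp\min\bigl(\eta\jt^{\mu+1},\,k-\eta\jt^{\mu+1}\bigr).
\]
The right side is finite because $\mu>s$. If $\eta>0$ is small, \eqref{mu} lets us absorb it into the left side outside a ball independent of $k$. Hence $\chi_kf$ is bounded in $L^2$, and $\exp(\eta\jt^{\mu+1})f\in L^2$. Now \eqref{local} gives the decay, and \eqref{agmon} with $\chi=1$ gives $f\in D(H^{1/2})$.
\end{proof}

\section{Bounds without Confinement}

\begin{theorem}\label{A}
Let $n\ge2$. Let $q,p\ge0$ be any non-zero homogeneous polynomials on $\R^n$, of degrees $2m>2s$.

\textup{(1)} Given $\varepsilon>0$, there are arbitrarily large $\lambda>0$ for which \eqref{main} has a real solution with
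\[
f(0)=1,\qquad |f(t)|\le C(1+|t|)^{s(n-1)+n/2+\varepsilon}.
\]

\textup{(2)} Equation \eqref{main} has a positive solution in $\R^n$ for some $\lambda>0$ if and only if
\begin{equation}\label{crit}
p\le CM_q^2\quad\text{on }\R^n
\end{equation}
for some $C$. In that case there are $\lambda>0$ and a positive solution satisfying \eqref{growth}.
\end{theorem}

For $\varepsilon<1$ the exponent in (1) is less than $(s+2)(n-1)\le(m+1)(n-1)$. Under the hypothesis $\kappa>\nu$ of [Ch], Lemma \ref{conf}(b) shows that the solutions in fact decay.

Part (1) adapts the classical construction of generalized eigenfunctions (see [S1, \S C5]) to the degenerate weight $p$. Let $V=p+q$. Let $\HH$ be the real Hilbert space of those $u\in H^1(\R^n)$ for which
\[
\|u\|_\HH^2=\int\bigl(|\nabla u|^2+Vu^2\bigr)<\infty .
\]
Define $K$ on $\HH$ by $(Ku,v)_\HH=\int puv$. Then $K$ is self-adjoint and injective, $0\le K\le1$, and
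\begin{equation}\label{K}
(-\Delta+V)Ku=pu .
\end{equation}
Let $E(\cdot)$ be the spectral measure of $K$.

\begin{lemma}\label{point}
Let $0<\delta<1$. Then $E([\delta,1])\HH$ embeds continuously in $C^\infty(\R^n)$, and its elements satisfy
\[
|u(t)|^2\le C_\delta\jt^{s(n-2)}\|u\|_\HH^2 .
\]
\end{lemma}

\begin{proof}
Put $u_k=K^{-k}u$. Then $\|u_k\|_\HH\le\delta^{-k}\|u\|_\HH$ and $(-\Delta+V)u_k=pu_{k+1}$. Interior elliptic estimates give the first assertion.

By Kato's inequality, $-\Delta|u_k|\le p|u_{k+1}|$. Therefore $w=\sum_{k\ge0}(\delta/2)^k|u_k|$ satisfies
\[
|u|\le w,\qquad \|w\|_\HH\le2\|u\|_\HH,\qquad -\Delta w\le(2/\delta)\,pw .
\]
Apply Lemma \ref{GT}(a) on $B(t,1/M_p(t))$, and then Lemma \ref{FP} for $p$. This gives
\[
|u(t)|^2\le C_\delta M_p(t)^{n-2}\int M_p^2w^2\le C_\delta' M_p(t)^{n-2}\|u\|_\HH^2 .
\]
Finally, $M_p(t)\le C\jt^s$.
\end{proof}

\begin{lemma}\label{origin}
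For every $\delta_0\in(0,1)$ there are $\delta\in(0,\delta_0)$ and $u\in E([\delta,\delta_0])\HH$ with $u(0)\ne0$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{K} and interior estimates, $v\mapsto(K^nv)(0)$ is a bounded functional on $\HH$. It vanishes on each $E([\delta,\delta_0])\HH$. Since $K$ is injective, it vanishes on $E([0,\delta_0])\HH$.

On the orthogonal complement $K$ is invertible, and evaluation at $0$ is bounded by Lemma \ref{point}. So evaluation is represented there by a vector of the form $Kg$. Consequently
\[
u(0)=(u,Kg)_\HH=\int pug\qquad\text{for all }u\in K^n\HH .
\]
Every $u\in C_0^\infty(\{p>0\}\setminus\{0\})$ belongs to $K^n\HH$, as one sees by applying $p^{-1}(-\Delta+V)$ repeatedly. Hence $g=0$, and every element of $K^n\HH$ vanishes at $0$.

On the other hand $K$ preserves positivity; to see this, test $Kv$ against its negative part. If $0\le v\in C_0^\infty$ and $v\not\equiv0$, then $u=K^nv$ is a smooth, non-zero, non-negative supersolution of $-\Delta+V$. The strong maximum principle gives $u(0)>0$, a contradiction.
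\end{proof}

For part (2) we must understand the sets where $q$ fails to confine,
\[
\Omega_h=\{t:\ M_q(t)\le h\jt^s\},\qquad h\ge1 .
\]

\begin{lemma}\label{geom}
Assume $\kappa\le\nu$. There are a non-empty set $Z\subset S^{n-1}$ and $h_0\ge1$ with the following properties.

\textup{(a)} $\Omega_{h_0}$ contains every ray $\{r\omega:r\ge0\}$, $\omega\in Z$.

\textup{(b)} For each $h$ there is $h'$ such that every $t\in\Omega_h$ with $r=|t|$ large can be joined to $rZ$ by a curve in $\Omega_{h'}\cap rS^{n-1}$. The length of the curve is $o(r)$ as $r\to\infty$, uniformly in $t$.
\end{lemma}

\begin{proof}
Put $e_\alpha=2(m-s)-(s+1)|\alpha|$. For $\omega\in S^{n-1}$,
\[
r^{-s}M_q(r\omega)=\sum_\alpha|r^{e_\alpha}\partial^\alpha q(\omega)|^{1/(|\alpha|+2)} .
\]
For $r\ge1$ the terms with $e_\alpha\le0$ are bounded. Let $N$ be a common multiple of the positive $e_\alpha$, and define on the sphere
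\[
\Phi=\sum_{e_\alpha>0}(\partial^\alpha q)^{2N/e_\alpha},\qquad Z=\Phi^{-1}(0).
\]
For $r\ge1$, a bound on $r^{-s}M_q(r\omega)$ gives a bound on $r^{2N}\Phi(\omega)$, and conversely. This proves (a). The condition $\kappa\le\nu$ says that $(s+1)j\ge2(m-s)$, so $e_\alpha>0$ forces $|\alpha|<j$. Hence $Z$ contains the points where $q$ vanishes to order $j$.

The function $\Phi$ is real-analytic on a compact manifold. The gradient inequality of {\L}ojasiewicz [Lo] gives $c,\varepsilon_0>0$ and $\vartheta\in(0,1)$ such that $|\nabla\Phi|\ge c\Phi^\vartheta$ wherever $\Phi<\varepsilon_0$. Along a curve of steepest descent, parametrized by arc length, $\Phi^{1-\vartheta}$ then decreases at a rate at least $c(1-\vartheta)$. If $r\omega\in\Omega_h$, we have $\Phi(\omega)\le C_hr^{-2N}$. For large $r$ the curve starting at $\omega$ thus reaches $Z$ within length $O(r^{-2N(1-\vartheta)})$, and $\Phi\le C_hr^{-2N}$ along it. Dilating this curve by $r$ proves (b).
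\end{proof}

As in [Ch], we obtain positive solutions as limits of ground states, with the help of Harnack's inequality. The new point is that, by Lemma \ref{geom}, the resulting growth rate on $\Omega_h$ does not depend on $h$.

\begin{proposition}\label{pos}
Assume $\kappa\le\nu$. Let $W$ be a real admissible polynomial such that $-\Delta+W\ge0$ on $C_0^\infty(\R^n)$. Then $\Delta f=Wf$ has a positive solution which satisfies \eqref{growth}.
\end{proposition}

\begin{proof}
For $R\ge2$ and $0\le\gamma\le\gamma_0$ put
\[
W_{R,\gamma}=W-\gamma\jt^{2s}\mathbf 1_{\{R<|t|<3R\}}+\gamma_0\jt^{2s}\mathbf 1_{\{|t|\ge3R\}} .
\]
Take $\gamma_0$ so large that $W+\gamma_0\jt^{2s}\ge1$. Then the essential spectrum of $-\Delta+W_{R,\gamma}$ lies in $[1,\infty)$. The bottom of the spectrum is continuous in $\gamma$, and is non-negative at $\gamma=0$.

Let $t=2R\omega$ with $\omega\in Z$. By Lemmas \ref{geom}(a) and \ref{FP}, a bump function on $B(t,h_0^{-1}\jt^{-s})$ has Rayleigh quotient at most $(C-c\gamma)R^{2s}$. Enlarge $\gamma_0$, independently of $R$, so that this is negative at $\gamma=\gamma_0$. For some $\gamma$ the bottom of the spectrum is then $0$, and it is an eigenvalue. Call the corresponding potential $W_R$, and let $f_R\in L^2$ be the positive ground state with $f_R(0)=1$. The $W_R$ are admissible with a common constant. All constants below are independent of $R$.

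If $t\in\Omega_h$, Lemma \ref{FP} gives $|W_R|\le Ch^2\jt^{2s}$ on $B(t,h^{-1}\jt^{-s})$, with $C$ independent of $h$. By Lemma \ref{GT}(b), $\log f_R$ varies by at most $C(1+h\ell\langle r\rangle^s)$ along any curve of length $\ell$ in $\Omega_h\cap\{|t|\le r\}$. Join a distant point $t\in\Omega_h$ to the origin, first by the curve of Lemma \ref{geom}(b) and then along a ray. With $r=|t|$ we find
\[
\log f_R(t)\le C\bigl(2+h'\,o(r)\langle r\rangle^s+h_0r\langle r\rangle^s\bigr).
\]
On bounded sets we use Harnack's inequality directly. Thus there is a number $a$, independent of $h$, such that
\begin{equation}\label{harn}
f_R(t)\le C_h\exp(a\jt^{s+1}),\qquad t\in\Omega_h .
\end{equation}

Now put $\chi=\exp(-(a+1)\jt^{s+1})$ and $v=\chi f_R$. By \eqref{agmon},
\[
\int M_q^2v^2\le C_*\int\jt^{2s}v^2<\infty .
\]
Choose $h\ge1$ with $h^2\ge2C_*$. Then the complement of $\Omega_h$ carries at most half of $\int\jt^{2s}v^2$. By \eqref{harn},
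\[
\int\jt^{2s}v^2\le2\int_{\Omega_h}\jt^{2s}v^2\le C .
\]
By \eqref{local}, the $f_R$ satisfy \eqref{growth} uniformly. Since $W_R=W$ for $|t|<R$, a subsequence converges locally uniformly to a solution $f\ge0$ with $f(0)=1$. It is positive by Harnack's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(1) Fix $\delta_0\in(0,1)$, and take $I=[\delta,\delta_0]$ from Lemma \ref{origin}. Evaluation at $0$ on $E(I)\HH$ is represented by a vector $e\ne0$. Consider the Hilbert norm
\[
\|u\|_*^2=\int\jt^{-n-s(n-2)-2\varepsilon}u^2\,dt+\|u\|^2_{H^n(B(0,1))} .
\]
Apply Bessel's inequality to the functionals $u\mapsto\partial^\alpha u(t)$, use Lemma \ref{point}, and integrate in $t$. We obtain
\begin{equation}\label{HS}
\sum_k\|\phi_k\|_*^2\le C_I
\end{equation}
for every orthogonal family $\{\phi_k\}$ in the unit ball of $E(I)\HH$.

Partition $I$ into intervals $J$ of length at most $\eta$. Put $a_J=\|E(J)e\|_\HH^2$, and discard the $J$ with $a_J=0$. Pick $x_J\in J$ and set
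\[
f_J=a_J^{-1}E(J)e,\qquad g_J=(K^{-1}-x_J^{-1})f_J .
\]
Then $f_J(0)=1$, and by \eqref{K},
\begin{equation}\label{approx}
(-\Delta+V)f_J=x_J^{-1}pf_J+pg_J .
\end{equation}
Inequality \eqref{HS} applies to each of the families $\{a_J^{1/2}f_J\}$ and $\{\delta^2\eta^{-1}a_J^{1/2}g_J\}$. Since $\sum a_J=\|e\|_\HH^2$, some $J$ satisfies
\[
\|f_J\|_*^2+\delta^4\eta^{-2}\|g_J\|_*^2\le2C_I\|e\|_\HH^{-2}.
\]

Let $\eta\to0$. Along a subsequence, $x_J\to x\in I$, $\|g_J\|_*\to0$, and $f_J\to f$ weakly for $\|\cdot\|_*$. Evaluation at $0$ is continuous on $H^n(B(0,1))$, so $f(0)=1$. By \eqref{approx}, $f$ solves \eqref{main} with $\lambda=x^{-1}-1\ge\delta_0^{-1}-1$. Since $\|f\|_*<\infty$, \eqref{local} gives
\[
|f(t)|^2\le C\jt^{ns+n+s(n-2)+2\varepsilon},
\]
which is the stated bound. As $\delta_0$ was arbitrary, (1) follows.

(2) Let $f>0$ be a solution with $\lambda>0$. Taking $\chi=u/f$ in \eqref{ibp} gives, as in the Allegretto--Piepenbrink theorem,
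\[
\lambda\int pu^2\le\int\bigl(|\nabla u|^2+qu^2\bigr),\qquad u\in C_0^\infty .
\]
Choose for $u$ a bump function on $B(t,1/M_q(t))$. It follows that the mean of $p$ over the concentric ball of half the radius is at most $CM_q(t)^2$. A non-negative polynomial of given degree is bounded on a ball by a fixed multiple of its mean. This proves \eqref{crit}.

Conversely, assume \eqref{crit}. By Lemma \ref{FP},
\[
\lambda_0=\inf_{u\ne0}\frac{\int(|\nabla u|^2+qu^2)}{\int pu^2}>0 .
\]
If $\kappa\le\nu$, Proposition \ref{pos} applies to $W=q-\lambda p$ for every $\lambda\in(0,\lambda_0]$. If $\kappa>\nu$, Lemma \ref{conf}(a) shows that the infimum is attained in $D(H^{1/2})$, and we may take the minimizer non-negative. It solves \eqref{main} with $\lambda=\lambda_0$, is positive by the strong maximum principle, and satisfies \eqref{growth} by Lemma \ref{conf}(b).
\end{proof}

\section{The Equation with a Cross Term}

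In this section $n\ge1$. Let $\EE$ be the set of $\sigma\in\mathbb C$ for which $A_\sigma f=0$ has a solution $f\not\equiv0$ satisfying \eqref{growth}.

\begin{theorem}\label{B}
\textup{(1)} If $\kappa\le\nu$, then $\EE\supset\R$, and for real $\sigma$ the solution can be taken positive.

\textup{(2)} If $\kappa>\nu$, then $\EE$ is discrete and does not meet $\R$. Moreover:

\textup{(a)} $\EE$ is infinite if $m-s$ is even;

\textup{(b)} $\EE$ is infinite if $\kappa>\nu+n$;

\textup{(c)} if $b$ is replaced by $\epsilon b$, then $\EE\ne\emptyset$ for all but finitely many $\epsilon\in[-1,1]$.
\end{theorem}

Until the proof of the theorem we assume $\kappa>\nu$. We pass to compact operators, as in [LR] and [CHL]. Put
\[
S=p^{1/2}H^{-1/2},\qquad B=(bp^{-1/2}H^{-1/2})^*S,\qquad T(\sigma)=1+2\sigma B+\sigma^2S^*S .
\]
Since $|b|p^{-1/2}\le q^{1/2}$ almost everywhere, the first factor in $B$ is bounded. By Lemma \ref{conf}(a), $H^{-1/2}$, $S$ and $B=B^*$ belong to $\mathfrak S_r$ for $r>\rho$. In the sense of forms,
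\[
A_\sigma=H^{1/2}T(\sigma)H^{1/2}.
\]
By Lemma \ref{conf}(b) and the Fredholm alternative, $\EE$ is exactly the set where $T(\sigma)$ is not invertible. For real $\sigma$ we have $W_\sigma\ge0$, so $T(\sigma)$ is non-negative and injective, and therefore invertible.

Fix an integer $N>\rho$. We use the following properties of the regularized determinant [S2, Chapter 9]. The function $\det_N(1+X)$ is analytic in $X\in\mathfrak S_N$, vanishes exactly when $1+X$ is not invertible, and has modulus at most $\exp(C\|X\|_N^N)$.

If $Y(x)-1$ is a polynomial of degree $d$ with coefficients in $\mathfrak S_N$, then wherever $Y$ is invertible,
\begin{equation}\label{dlog}
\partial_x^k\log{\det}_NY=\Tr\partial_x^{k-1}(Y^{-1}Y'),\qquad k\ge dN .
\end{equation}
Indeed, for coefficients of finite rank, $\log\det_NY-\log\det Y$ is a polynomial of degree less than $k$. Each term on the right of \eqref{dlog} is a product of at least $N$ factors $Y^{-1}Y^{(i)}$, $i\ge1$, so the general case follows by approximation.

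For (a) we compare the determinants on even and on odd functions. Their quotient is familiar for one-dimensional oscillators [V]. We will see that in any dimension it behaves like a power of $\sigma$ which finitely many zeros cannot produce. Let $\mathcal Ru(t)=u(-t)$. For real $\sigma$ and $z\ge0$ put
\[
\theta_\sigma(\tau)=\Tr(\mathcal Re^{-\tau A_\sigma}),\qquad
\Theta(\sigma,z)=\int_0^\infty\bigl(\theta_0(\tau)-\theta_\sigma(\tau)\bigr)e^{-z\tau}\,\frac{d\tau}\tau .
\]
Since $A_\sigma^{-1}$ is positive and lies in $\mathfrak S_N$, the trace exists and decays exponentially as $\tau\to\infty$.

\begin{lemma}\label{asym}
The integral defining $\Theta$ converges absolutely, and
\[
\Theta(\sigma,0)=\frac{2^{1-n}}{s+1}\log\sigma+O(1),\qquad \sigma\ge1 .
\]
\end{lemma}

\begin{proof}
Let $\beta$ be a standard Brownian bridge in $\R^n$, with time interval $[0,1]$. By the Feynman--Kac formula, the kernel of $e^{-\tau A_\sigma}$ at $(t,-t)$ is
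\[
(4\pi\tau)^{-n/2}e^{-|t|^2/\tau}\,\mathbb E\exp\Bigl(-\tau\int_0^1W_\sigma\bigl((1-2v)t+\sqrt{2\tau}\,\beta(v)\bigr)dv\Bigr).
\]
We integrate in $t=\sqrt\tau\,\xi$, and regard $\xi$ as an independent random variable with density $\pi^{-n/2}e^{-|\xi|^2}$. Put $\omega(v)=(1-2v)\xi+\sqrt2\beta(v)$, and $X_P=\int_0^1P(\omega(v))\,dv$ for a polynomial $P$. Then $\theta_\sigma(\tau)=2^{-n}\mathbb E\,e^{-\Xi}$, where
\[
\Xi=\tau^{m+1}X_q+2\sigma\tau^{(m+s+2)/2}X_b+\sigma^2\tau^{s+1}X_p\ \ge0 .
\]
Each $\omega(v)$ has the same Gaussian law as $\xi$, so the $X_P$ are integrable. Hence $\theta_\sigma(\tau)=2^{-n}+O(\tau)$ as $\tau\to0$, and $\Theta$ converges. Jensen's inequality gives $\log X_p\ge\int_0^1\log p(\omega(v))\,dv$. The logarithm of a non-zero, non-negative polynomial is integrable for Gaussian measure. Thus $\log X_p$, and likewise $\log X_q$, is integrable.

Put $x=(\tau^{m+1}X_q)^{1/2}$, $y=(\sigma^2\tau^{s+1}X_p)^{1/2}$ and $w=\max(x,y)$. Since $X_b^2\le X_pX_q$, we have $(x-y)^2\le\Xi\le(x+y)^2$. We claim that
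\[
\int_0^\infty\bigl|e^{-\Xi}-\mathbf 1_{\{w\le1\}}\bigr|\frac{d\tau}\tau\le C(m,s).
\]
Indeed, the set where $\frac12\le y/x\le2$ has bounded measure for $d\tau/\tau$, because $m>s$. Off this set, the integrand is at most $4w^2$ when $w\le1$, and at most $e^{-w^2/4}$ when $w>1$. Since $d\tau/\tau\le2\,dw/w$, the claim follows.

Now $x=1$ at $\tau_q=X_q^{-1/(m+1)}$, and $y=1$ at $\tau_p=(\sigma^2X_p)^{-1/(s+1)}$. Applying the claim to $\sigma$ and to $0$, we get
\[
\Theta(\sigma,0)=2^{-n}\,\mathbb E\log^+(\tau_q/\tau_p)+O(1).
\]
The integrability of $\log X_p$ and $\log X_q$ finishes the proof.
\end{proof}

Suppose that $m-s$ is even. Then $b$ is an even function, and $\mathcal R$ commutes with
\[
T(\sigma,z)=T(\sigma)+zH^{-1}.
\]
Let $D_\pm(\sigma,z)$ be $\det_N$ of the restriction of $T(\sigma,z)$ to even, respectively odd, functions. For real $\sigma$ and $z\ge0$ these numbers are positive, and we put $F=\log(D_+/D_-)$.

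\begin{lemma}\label{ident}
If $m-s$ is even, then $F(\sigma,0)-\Theta(\sigma,0)$ agrees with a polynomial for $\sigma=1,2,3,\dots$
\end{lemma}

\begin{proof}
We have $(A_\sigma+z)^{-1}=H^{-1/2}T(\sigma,z)^{-1}H^{-1/2}$. By \eqref{dlog} and the cyclicity of the trace,
\begin{align*}
\partial_z^NF(\sigma,z)&=(-1)^{N-1}(N-1)!\,\Tr\bigl(\mathcal R(A_\sigma+z)^{-N}\bigr)\\
&=(-1)^{N-1}\int_0^\infty\tau^{N-1}e^{-z\tau}\theta_\sigma(\tau)\,d\tau .
\end{align*}
Hence $F(\sigma,z)-F(0,z)-\Theta(\sigma,z)$ is a polynomial in $z$. Let $\mathsf d$ be the forward difference of step one in $\sigma$. Then $\mathsf d^{2N}(F-\Theta)(\sigma,z)$ is also a polynomial in $z$. We show that it tends to $0$ as $z\to\infty$. It then vanishes at $z=0$, which proves the lemma.

For $\Theta$ this is dominated convergence. For $\sigma$ in a compact real interval, there is $c>0$ with
\[
0\le T(\sigma,z)^{-1}\le(c+zH^{-1})^{-1}.
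\]
So $T^{-1}$ stays bounded and tends to $0$ strongly. Therefore $T^{-1}\partial_\sigma T$ and $T^{-1}\partial_\sigma^2T$ stay bounded and tend to $0$ in $\mathfrak S_N$. By \eqref{dlog}, $\partial_\sigma^{2N}F\to0$ boundedly. Since $\mathsf d^{2N}F$ is an average of this derivative over $[\sigma,\sigma+2N]$, it tends to $0$ too.
\end{proof}

For (b) we combine the Phragm\'en--Lindel\"of argument, which is standard for pencils, with complex dilation. Compare [LR] and [AH].

\begin{lemma}\label{sector}
Let each of $g,h$ be a polynomial times $e^{-|t|^2}$. The meromorphic function $\psi(\sigma)=\int h\,A_\sigma^{-1}g\,dt$ is bounded on every closed subsector of the two sectors
\[
|\arg(\pm\sigma)|<\frac\pi2\Bigl(1-\frac1\kappa\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\sigma=\pm\ell^{m-s}$ with $\ell>0$. Then $W_\sigma(\ell t)=\ell^{2m}W_{\pm1}(t)$. Writing $g_\ell(t)=g(\ell t)$, we obtain
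\begin{equation}\label{dil}
\psi(\sigma)=\ell^{n+2}\int h_\ell\,(-\Delta+\zeta W_{\pm1})^{-1}g_\ell\,dt,\qquad \zeta=\ell^{2m+2}.
\end{equation}
Now let $\ell$ lie in a closed subsector of $|\arg\ell|<\pi/(2m+2)$, and put $\varphi=\frac12\arg\zeta$. Then
\[
\re e^{-i\varphi}\!\int\bigl(|\nabla u|^2+\zeta W_{\pm1}|u|^2\bigr)
=\cos\varphi\int\bigl(|\nabla u|^2+|\zeta|W_{\pm1}|u|^2\bigr)\ge c|\ell|^2\|u\|^2 .
\]
The last step is Lemma \ref{FP}, since the derivatives of order $2m$ give $M_{|\zeta|W_{\pm1}}\ge c|\ell|$. By the Lax--Milgram theorem the inverse in \eqref{dil} is holomorphic in $\ell$, with norm $O(|\ell|^{-2})$. As $\pi/(2m+2)\le\pi/4$, the functions $g_\ell,h_\ell$ are holomorphic in $\ell$ with values in $L^2$, and their norms are $O(|\ell|^{-n/2})$. So the right side of \eqref{dil} is holomorphic and bounded. It equals $\psi$ by analytic continuation, and $(m-s)/(m+1)=1-1/\kappa$.
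\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Part (1) is Proposition \ref{pos} with $W=W_\sigma\ge0$. Let $\kappa>\nu$. Since $T(\sigma)$ is invertible on the real axis, $\EE$ misses $\R$, and it is discrete by the analytic Fredholm theorem.

(a) Suppose that $\EE$ is finite. The entire functions $D_\pm(\sigma,0)$ have finite order and finitely many zeros, say $n_\pm$ with multiplicity. They are positive on the real axis, so their zeros come in conjugate pairs and $n_\pm$ are even. By Hadamard's factorization theorem,
\[
F(\sigma,0)=\text{polynomial}+(n_+-n_-)\log\sigma+O(1),\qquad\sigma\to+\infty .
\]
Lemmas \ref{asym} and \ref{ident} now force $n_+-n_-=2^{1-n}/(s+1)$. This number lies in $(0,1]$, so it is not an even integer.

(b) The hypothesis says that $\rho<\kappa$. Fix $r\in(\rho,\kappa)$, and put
\[
\mathcal D=\begin{pmatrix}2B&S^*\\-S&0\end{pmatrix}\in\mathfrak S_r .
\]
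Then $1+\sigma\mathcal D$ is invertible exactly when $T(\sigma)$ is, and $T(\sigma)^{-1}$ is the upper left entry of its inverse.

Suppose that $\EE$ is finite. A Riesz projection splits $\mathcal D$ into an invertible finite-dimensional part and a quasi-nilpotent part $\mathcal D_0\in\mathfrak S_r$. For such an operator, Carleman's inequality [DS, \S XI.9] gives $\|(1+\sigma\mathcal D_0)^{-1}\|\le Ce^{C|\sigma|^r}$. Hence
\[
T(\sigma)^{-1}=G_0(\sigma)+G_1(\sigma),
\]
where $G_0$ is entire of order at most $r$, and $G_1$ is rational, of finite rank, and tends to $0$ at infinity.

With $g,h$ as in Lemma \ref{sector}, the entire function $\int h\,H^{-1/2}G_0(\sigma)H^{-1/2}g$ is bounded outside two sectors whose openings can be taken as close to $\pi/\kappa$ as we wish. We take them smaller than $\pi/r$. By the Phragm\'en--Lindel\"of principle the function is bounded, and so constant. By density $G_0$ is constant. Since $T(0)=1$, it follows that $T(\sigma)-1$ has finite rank for real $\sigma$. But $T(1)+T(-1)-2=2S^*S$ is injective, a contradiction.

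(c) This combines the trace criterion of [CHL] with Christ's genericity argument, which is reported in [HRW, \S5]. Let
\[
D(\sigma)={\det}_N(1+2\epsilon\sigma B+\sigma^2S^*S).
\]
If $D$ has no zeros, then $\log D$ is a polynomial of degree at most $2N$, and $\partial_\sigma^{2N+2}\log D(0)=0$. By \eqref{dlog} this derivative is a polynomial in $\epsilon$. Its value at $\epsilon=0$ is
\[
(-1)^N\frac{(2N+2)!}{N+1}\Tr(S^*S)^{N+1}\ne0 .
\]
So it vanishes for only finitely many $\epsilon$.
\end{proof}

\section{Examples and Concluding Remarks}

Theorems \ref{A} and \ref{B} supply the hypothesis of [Ch, Theorem 2.3] for the equations they cover. They also apply to degenerate vector fields, through the usual superposition of dilates; see [Ch, \S4] and [CHL, \S7].

\begin{corollary}
Let $q_k,p_k$ be as in \eqref{pencil}, with neither family identically zero. Suppose that $\sum p_kq_k\equiv0$, or that \eqref{window} fails. Then
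\[
\Delta_tu+\sum_k\bigl(q_k(t)\partial_y+p_k(t)\partial_z\bigr)^2u=0
\]
has a smooth solution near $0\in\R^{n+2}$ which is not in any Gevrey class of order less than $(m+1)/(s+1)$ near $0$.
\end{corollary}

\begin{proof}
By Theorem \ref{B} there is $\sigma\in\EE$; when $b\equiv0$ and $\kappa>\nu$, use (c). Let $f$ be a corresponding solution. By interior estimates its derivatives also satisfy bounds of the form \eqref{growth}, with one constant $C_2$. Hence
\[
u=\int_0^\infty\exp\bigl(i\tau^{m+1}y+i\sigma\tau^{s+1}z-\tau^{s+1}\bigr)f(\tau t)\,d\tau
\]
is smooth near $0$. It is a solution by homogeneity. Since $f$ is real-analytic, $\partial^\alpha f(0)\ne0$ for some $\alpha$. The conclusion follows from
\[
|\partial_y^l\partial_t^\alpha u(0)|=\frac{|\partial^\alpha f(0)|}{s+1}\,\Gamma\Bigl(\kappa l+\frac{|\alpha|+1}{s+1}\Bigr).\qedhere
\]
\end{proof}

\begin{example}
Equation (4.4) of [Ch], which is left untreated there, has $n=2$, $q=t_1^{14}t_2^4$ and $p=|t|^4$. Far out on the $t_2$-axis $M_q\approx|t_2|^{1/4}$, so \eqref{crit} fails. Thus for no $\lambda>0$ is there a positive solution, whatever its growth. Nevertheless, Theorem \ref{A}(1) gives solutions with $f(0)=1$ and $f=O(|t|^{3+\varepsilon})$.
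\end{example}

\begin{example}\label{unb}
Let $s\ge1$ and $t=(x,y)\in\R\times\R^{n-1}$. Take $q=x^{4s}|y|^2$ and $p=x^{2s}$. Here $\kappa=2<\nu$, while \eqref{crit} holds because $M_q\ge|x|^s$. We claim that for $\lambda>0$, every solution of \eqref{main} with
\[
f=O(\jt^\gamma),\qquad 2\gamma<s(n-3)-1,
\]
vanishes identically. In particular, there is no non-trivial bounded solution when $n\ge5$.

We may assume that $f$ is real. Put
\[
e(R)=\int_{R\le|t|\le2R}\bigl(|\nabla f|^2+M_q^2f^2\bigr).
\]
By \eqref{agmon}, $e(R)$ grows at most polynomially. We have $\lambda p\le q/2$ except where $x^{2s}|y|^2<2\lambda$. Inside the annulus $R/2\le|t|\le4R$ this exceptional set has two parts. Where $|y|\ge R/4$, we have $p\le CR^{-2}$. On the rest, $|x|\ge R/4$ and $|y|\le CR^{-s}$, so the integral of $p$ is $O(R^{1-s(n-3)})$. Thus \eqref{ibp}, with a cut-off supported in the annulus, and Lemma \ref{FP} give
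\[
e(R)\le CR^{2\gamma+1-s(n-3)}+CR^{-2}\bigl(e(R/2)+e(R)+e(2R)\bigr).
\]
Finitely many iterations show that $e(R)\to0$.

Let $W=q-\lambda p$ and $Y=x\partial_x-s\,y\cdot\nabla_y$. Then $YW=2sW$, and $Y$ has constant divergence. Let $\chi\ge0$ be a standard cut-off, equal to $1$ for $|t|\le R$ and supported in $|t|\le2R$. Multiply the equation by $\chi f$ and by $\chi Yf$, and integrate by parts. Using the first identity to remove the divergence term from the second, we get
\begin{gather*}
\int\chi\bigl(f_x^2+|\nabla_yf|^2+Wf^2\bigr)=O(e(R)),\\
\int\chi\bigl(f_x^2-s|\nabla_yf|^2-sWf^2\bigr)=O(e(R)).
\end{gather*}
Hence $(s+1)\int\chi f_x^2=O(e(R))$, and $f_x\equiv0$. Differentiating the equation in $x$ gives $W_xf=0$, so $f\equiv0$.
\end{example}

\begin{example}
The Heisenberg equation has $W_\sigma=(t_1+\sigma)^2+t_2^2+\dots+t_n^2$. Here $m=1$, $s=0$, $\kappa=2$ and $\nu=1$. Translation in $t_1$ shows that $\EE+\R=\EE$. As $\EE$ is discrete, it is empty. So the parity condition in Theorem \ref{B}(2a) cannot simply be omitted, and exceptional values of $\epsilon$ occur in (2c). For $n=1$ we have $\kappa=\nu+n$, so the strict inequality in (2b) is needed.
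\end{example}

Two questions remain for these equations. We do not know which pencils in the range \eqref{window} have $\EE=\emptyset$, nor whether any of them has $m\ge2$. We also do not know the best exponent in Theorem \ref{A}(1). For $s\ge1$, Example \ref{unb} places it between $\frac12(s(n-3)-1)$ and $s(n-1)+\frac n2$.

\end{document}
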